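\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Ub}{\mathbb U}
\newcommand{\Vb}{\mathbb V}
\newcommand{\Sc}{\mathcal S}
\newcommand{\oS}{\overline{\mathcal S}}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Nc}{\mathcal N}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bR}{\mathbf R}
\newcommand{\bX}{\mathbf X}
\newcommand{\mun}{\hat\mu}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Heavy tailed band matrices at the origin]{Atoms, bounded densities and
the origin for heavy tailed band and covariance random matrices}
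\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 60E07}
\keywords{Random matrices, L\'evy matrices, spectral measures, matrix scaling,
fractional covers, Lifshitz tails}

\begin{abstract}
We consider large symmetric matrices whose entries are a deterministic profile
$\sigma$ times i.i.d.\ variables of tail index $\alpha\in(0,2)$. Their spectral
measures are shown to converge almost surely for profiles with $|\sigma|^\alpha$
merely integrable, under diagonal perturbations with no moment condition.
We determine the singular part of the limit, whose atoms are given by a
formula of Hall type. Without perturbation, the limit has a bounded density
if and only if $|\sigma|^\alpha$ can be scaled to a doubly stochastic kernel
by a function in $L^{2/\alpha}$. The least norm of such a function gives the
density at zero exactly, and its supremum up to a factor depending only on
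$\alpha$. For every piecewise constant profile we find the asymptotics of the
density at the origin: either a power law, whose exponent solves a linear
program, or a stretched exponential decay. Rectangular covariance matrices
are of the second kind, with an explicit rate.
\end{abstract}

\maketitle

\section{Introduction}

We study the singularities of the limiting spectral measure of heavy tailed
band matrices. Let $(x_{jk},1\le j\le k<\infty)$ be i.i.d.\ real variables,
set $x_{kj}=x_{jk}$, and assume that
\[
\PP(|x_{jk}|\ge u)=L(u)u^{-\alpha}
\]
with $\alpha\in(0,2)$ and $L$ slowly varying. Put
$a_N=\inf\{u:\PP(|x_{11}|\ge u)\le 1/N\}$. Given a deterministic real symmetric
array $\sigma_N$, let $\bA_N$ be the $N\times N$ matrix with entries
\[
A_N(j,k)=a_N^{-1}\sigma_N(j,k)\,x_{jk},
\]
and let $\bD_N$ be a real diagonal matrix with entries $D_N(j)$. We write
$\mun_{\mathbf M}$ for the empirical measure of the eigenvalues of $\mathbf M$.

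For $\sigma_N\equiv1$ the limit $\mu_\alpha$ of $\mun_{\bA_N}$ was predicted in
\cite{CB} and established in \cite{BAG}. Belinschi, Dembo and Guionnet
\cite{BDG} treated $\sigma_N(j,k)=\sigma(j/N,k/N)$ for $\sigma$ in a class
$\mathcal F_\alpha$. Its members are square integrable along the grids, have
$\int|\sigma(x,v)|^\alpha dv$ bounded in $x$, and can be approximated by step
functions in both of these senses. They proved that $\E[\mun_{\bA_N+\bD_N}]$
converges when the $D_N(j)$ are i.i.d.\ of finite variance, and that
$\mun_{\bA_N}$ converges almost surely when $\sigma$ is piecewise constant
\cite[Theorems 1.3, 1.7 and 1.12]{BDG}. Without perturbation, their limit has a
density which is bounded \emph{away from the origin}. Near the origin they
showed that the density of $\mu_\alpha$ is bounded, and that for covariance
matrices there is an atom of known mass but no gap. The finer results obtained
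since, such as \cite{BCC,BG,ALY,ABL}, concern the constant profile.

Much more is known about the origin when the variance is finite. Ajanki,
Erd\H os and Kr\"uger \cite{AEK} related it to the problem of scaling the profile
to a doubly stochastic one. For profiles made of finitely many equal blocks,
Kr\"uger and Renfrew \cite{KR} computed the atom, characterized bounded densities,
and found the exponent of the blow-up when there is no atom. Staircase profiles
were treated independently by Kolupaiev \cite{Kol}. Here we answer these three
questions for heavy tails: the first two for all integrable profiles, and the
third for all block profiles, with or without an atom.

We first need the limit in this generality. Throughout,
\[
\beta=\frac\alpha2,\qquad c_\alpha=\frac{\Gamma(1-\beta)}{\Gamma(1+\beta)},\qquad
\Hb=\{\Re\zeta>0\},\qquad \Sc=\Big\{y\ne0:|\arg y|<\frac{\pi\beta}2\Big\},
\]
and powers are principal. By the \emph{transform} of a measure $\mu$ we mean
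$m(\zeta)=\int(\zeta+it)^{-1}d\mu(t)$ for $\zeta\in\Hb$. This is $iG(i\zeta)$,
with $G$ the Cauchy--Stieltjes transform. Set
\[
\varphi(\zeta,Y)=\beta\int_0^\infty t^{\beta-1}e^{-t\zeta-t^\beta Y}dt,\qquad
\psi(\zeta,Y)=\int_0^\infty e^{-t\zeta-t^\beta Y}dt .
\]
The entire functions $g=\varphi(1,\cdot)$ and $h=\psi(1,\cdot)$ are
$\beta g_\alpha$ and $h_\alpha$ in the notation of \cite{BDG}.

A \emph{kernel} is a symmetric non-negative $W\in L^1([0,1]^2)$. It acts by
$(Wy)_x=\int_0^1W(x,v)y_v\,dv$. We use the cut norm in the form
$\|W\|_\square=\sup_{|y|\le1}\|Wy\|_1$, and attach to $\bA_N$ the kernel
\[
W_N(x,v)=N s_{\lceil Nx\rceil\lceil Nv\rceil},\qquad
s_{jk}=\PP(|A_N(j,k)|\ge1).
\]

\begin{theo}\label{th:conv}
Let $W$ be a kernel and $(\kappa_x)_{x\in[0,1]}$ a measurable family of probability
measures on $\R$. For every $\zeta\in\Hb$ the equation
\begin{equation}\label{eq:main}
y_x=\int\varphi(\zeta+i\lambda,Y_x)\,\kappa_x(d\lambda),\qquad Y=c_\alpha Wy,
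\end{equation}
has exactly one solution $y\in L^\infty([0,1];\oS)$, and
\begin{equation}\label{eq:m}
m(\zeta)=\int_0^1\!\int\psi(\zeta+i\lambda,Y_x)\,\kappa_x(d\lambda)\,dx
\end{equation}
is the transform of a probability measure $\mu^{W,\kappa}$. If
\begin{equation}\label{eq:hyp}
\|W_N-W\|_\square\to0\quad\text{and}\quad
\frac1N\sum_{j=1}^N\delta_{(j/N,D_N(j))}\to dx\,\kappa_x(d\lambda)\ \text{ weakly},
\end{equation}
then $\mun_{\bA_N+\bD_N}$ converges weakly to $\mu^{W,\kappa}$, almost surely.
\end{theo}

\begin{rmk}
View $\sigma_N$ as a step function on $[0,1]^2$. We have
$N\PP(t|x_{11}|\ge a_N)\to t^\alpha$ uniformly for bounded $t\ge0$, and by
Potter's bound \cite[Theorem 1.5.6]{BGT} the left side is $O(1+t^{p})$ for each
$p>\alpha$. So the first condition in \eqref{eq:hyp} holds if
$|\sigma_N|^\alpha\to W$ in cut norm and $\sigma_N$ is bounded in some $L^p$,
$p>\alpha$. This covers $\mathcal F_\alpha$, with $W=|\sigma|^\alpha$, and
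also, for instance, $\sigma(x,v)=(x+v)^{-a}$ for all $a<2/\alpha$. By
conditioning, $\bD_N$ may be independent of $\bA_N$ with i.i.d.\ entries of any law.
\end{rmk}

Our next result identifies the singular part of the limit. For measurable
$I\subset[0,1]$, let $|I|$ be its Lebesgue measure and
$\Nc(I)=\{x:\int_IW(x,v)dv>0\}$ its set of neighbors. Let $Z$ be the set of $x$
with $\int_0^1W(x,v)dv=0$.

\begin{theo}\label{th:atom}
For every $\lambda\in\R$,
\begin{equation}\label{eq:atom}
\mu^{W,\kappa}(\{\lambda\})=\max_{I\subset[0,1]}
\Big\{\int_I\kappa_x(\{\lambda\})\,dx-|\Nc(I)|\Big\}.
\end{equation}
The singular continuous part of $\mu^{W,\kappa}$ is that of $\int_Z\kappa_x\,dx$.
In particular it vanishes when $|Z|=0$, whatever the perturbation.
\end{theo}

From now on in this introduction $\kappa_x=\delta_0$, and we write $\mu^W$ for the
limit. It consists of an atom at zero of mass $\max_I(|I|-|\Nc(I)|)$ and a density
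$\rho^W$. With $\inf\emptyset=\infty$, define
\[
\Lambda(W)=\inf\Big\{\int_0^1f_x^{2/\alpha}dx:\ f>0,\ f_x(Wf)_x=1
\text{ for a.e. }x\Big\}.
\]

\begin{theo}\label{th:bounded}
Let $r_\alpha=\pi^{-1}\Gamma(1+\frac2\alpha)\,c_\alpha^{-1/\alpha}$. For every
kernel $W$,
\begin{equation}\label{eq:rho0}
\lim_{\eta\downarrow0}\frac1\pi\int\frac{\eta}{\eta^2+t^2}\,d\mu^W(t)
=r_\alpha\Lambda(W).
\end{equation}
The measure $\mu^W$ has a bounded density on $\R$ if and only if
$\Lambda(W)<\infty$. In that case
\begin{equation}\label{eq:sup}
r_\alpha\Lambda(W)\le\|\rho^W\|_\infty\le C\Lambda(W),
\end{equation}
where $C$ depends only on $\alpha$.
\end{theo}

\begin{rmk}
Thus, uniformly over all profiles, the density at the origin dominates the density
everywhere else up to a constant. For $W\equiv1$ the value at the origin is
computed in \cite[Remark 5.1]{BDG}, see also \cite{BCC}. For
$\sigma(x,v)=s(x)s(v)$ one has $\Lambda(|\sigma|^\alpha)=\int_0^1s(x)^{-2}dx$.
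\end{rmk}

Suppose next that $W\not\equiv0$ is piecewise constant. That is, $[0,1]$ is divided
into $q$ intervals of lengths $\Delta_1,\dots,\Delta_q>0$, and $W=W_{rs}$ on the
product of the $r$-th and the $s$-th. Let $\Lc$ be the following list of affine
functions of $p\in\R^q$:
\[
2p_r\quad(1\le r\le q),\qquad\qquad
\alpha(p_r+p_s-1)\quad(r\le s,\ W_{rs}>0).
\]
Call $p$ a \emph{cover} if $\ell(p)\ge0$ for all $\ell\in\Lc$. Let $\Cc$ be the
polytope of covers that minimize $\sum_r\Delta_rp_r$, and set
\begin{equation}\label{eq:theta}
\theta=\max_{p\in\Cc}\ \min\{\ell(p):\ \ell\in\Lc,\ \ell\not\equiv0\text{ on }\Cc\}.
\end{equation}
Truncating a cover at $1$ gives a cover, so $\Cc\subset[0,1]^q$ and $0<\theta\le2$.

\begin{theo}\label{th:origin}
For piecewise constant $W\not\equiv0$, the density $\rho^W$ is real-analytic in a
punctured neighborhood of zero. There is $c_W\in(0,\infty)$ such that, as $t\to0$,
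\[
\begin{aligned}
\rho^W(t)&\sim c_W|t|^{\theta-1}&&\text{if }\theta<2,\\
\log\rho^W(t)&\sim-c_W|t|^{-2\alpha/(2-\alpha)}&&\text{if }\theta=2.
\end{aligned}
\]
\end{theo}

\begin{rmk}
Take $W_{rs}>0$ exactly when $r+s\le q+1$. For equal blocks, $\Cc$ consists of the
non-increasing $p\ge0$ with $p_r+p_{q+1-r}=1$. Hence $\theta=\alpha/(q-1+\alpha)$,
and the density blows up like $|t|^{-(q-1)/(q-1+\alpha)}$. Putting $\alpha=2$ gives
the exponent of \cite{Kol,KR}. For $q=2$ and $\Delta_1<\Delta_2$ we get
$\Cc=\{(1,0)\}$ and $\theta=\alpha$. So when $\alpha<1$, the density can blow up
next to an atom.
\end{rmk}

Consider finally an $N\times M$ matrix $\bX$ of i.i.d.\ copies of $x_{11}$, with
$M/N\to\gamma\in(0,1)$. By \cite[Theorem 1.10]{BDG}, the limiting spectral measure of
$a_{N+M}^{-2}\bX\bX^t$ has a continuous density $\rho_\alpha^\gamma$ on $(0,\infty)$
which is not identically zero on any $(0,\e)$. We find that the gap of the
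Marchenko--Pastur law is filled by a Lifshitz tail.

\begin{cor}\label{cor:wishart}
Let $u_\gamma>0$ be the solution of $h(u_\gamma)=1-\gamma$. Then
\[
\lim_{t\downarrow0}\,t^{\frac{\alpha}{2-\alpha}}\log\rho_\alpha^\gamma(t)
=-\frac{2-\alpha}{\alpha}
\Big(\frac{\gamma\,\Gamma(1-\frac\alpha2)}
{(1+\gamma)\,\Gamma(\frac\alpha2)\,u_\gamma}\Big)^{\frac2{2-\alpha}} .
\]
\end{cor}

We do not determine the best constant $C$ in \eqref{eq:sup}, nor the analogues of
Theorems \ref{th:bounded} and \ref{th:origin} with a diagonal perturbation.

Section \ref{sec:tools} collects estimates on $g$ and $h$ and proves uniqueness
for \eqref{eq:main}. As for the quadratic equations of \cite{HRS,AEK}, this uses an
invariant metric, although here we have no uniform contraction. In Section
\ref{sec:conv} we prove Theorem \ref{th:conv} by the Schur complement method of
\cite{BAG,BDG}. Theorem \ref{th:atom} is proved in Section \ref{sec:atom} by taking
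residues in the equation, an idea used for sparse graphs in \cite{BLS}.
Theorem \ref{th:bounded} is proved in Section \ref{sec:bounded}, and
Theorem \ref{th:origin} and its corollary in Section \ref{sec:origin}.

\section{Stable transforms, sectors and uniqueness}\label{sec:tools}

We write $K=c_\alpha W$ and $c_0=\Gamma(1+1/\beta)$. The positive constants $c,C$
depend only on $\alpha$. After changing $W$ on a null set, we assume that
$W(x,\cdot)$ is integrable for every $x$.

Let $S>0$ be a stable variable with $\E e^{-tS}=e^{-t^\beta}$. Its density $f_\beta$
is bounded, continuous and positive on $(0,\infty)$, and by \cite[Section 2.5]{Zol},
\begin{equation}\label{eq:left}
\log f_\beta(x)\sim-(1-\beta)(\beta/x)^{\beta/(1-\beta)}\qquad(x\downarrow0).
\end{equation}
For $\zeta\in\Hb$ and $Y\in\oS$, Fubini's theorem gives
\begin{equation}\label{eq:prob}
\varphi(\zeta,Y)=\Gamma(1+\beta)\,\E(\zeta+Y^{1/\beta}S)^{-\beta}\in\Sc,\qquad
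\psi(\zeta,Y)=\E(\zeta+Y^{1/\beta}S)^{-1}\in\Hb .
\end{equation}
Scaling, analytic continuation in $\zeta$ and an integration by parts show that
\begin{equation}\label{eq:scale}
\varphi(\zeta,Y)=\zeta^{-\beta}g(\zeta^{-\beta}Y),\quad
\zeta\psi(\zeta,Y)=h(\zeta^{-\beta}Y),\quad h(U)=1-Ug(U).
\end{equation}
We use \eqref{eq:scale} to extend $\varphi$ and $\psi$ to imaginary $\zeta\ne0$.

\begin{lem}\label{lem:gh}
{\rm(a)} As $U\to\infty$ in any closed subsector of $|\arg U|<\pi(1+\beta)/2$, we have
$h(U)\sim c_0U^{-1/\beta}$ and $g(U)\sim1/U$.

{\rm(b)} If $0<\arg U\le\pi\beta$, then $g(U)\neq0$,
\[
-\pi\beta<\arg g(U)<0\qquad\text{and}\qquad 0\le-\Im h(U)\le C|\arg g(U)|.
\]

{\rm(c)} For $x>0$ we have $-\Im h(e^{i\pi\beta}x^{-\beta})=\pi xf_\beta(x)$.
\end{lem}

\begin{proof}
(a) Move the integral defining $h$ to the ray $\arg t=-\arg U/(1+\beta)$. There both
$t$ and $t^\beta U$ lie in a fixed closed subsector of $\Hb$. Substituting
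$t=U^{-1/\beta}\tau$, dominated convergence gives
$U^{1/\beta}h(U)\to\int_0^\infty e^{-\tau^\beta}d\tau=c_0$. The claim on $g$ follows
from $Ug=1-h$.

By analytic continuation, \eqref{eq:prob} represents $g(U)$ and $h(U)$ for
$|\arg U|<\pi\beta$. This gives the sign of $\Im h$, and (c) follows by Stieltjes
inversion. For $g$ the representation persists on $\arg U=\pi\beta$, because
$\beta<1$ and $f_\beta$ is bounded. In the setting of (b), the variable
$(1+U^{1/\beta}S)^{-\beta}$ lies in the convex cone $-\pi\beta\le\arg\le0$ and is not
carried by a single edge of it. Its mean is therefore interior to the cone.

It remains to bound $|\Im h|$. The ratio $-\Im g(U)/\Im U$ extends continuously to
$[0,\infty)$, with value $-g'(U)>0$. So on bounded parts of the sector
$|\Im h|\le C\,\Im U\le C|\arg g|$. For large $U$, part (a) and Cauchy's estimate give
$Uh'(U)\to0$, whence $\Im h=o(\arg U)$. As $\arg g=\arg(1-h)-\arg U$, the bound
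holds there too.
\end{proof}

By (a), (b) and conjugation, $|g(U)|$ is comparable to $(1+|U|)^{-1}$ on
$|\arg U|\le\pi\beta$, and $|h|\le C|g|^{1/\beta}$ there. Hence, for $Y\in\oS$ and
$0\neq\zeta\in\overline\Hb$,
\begin{equation}\label{eq:size}
\frac{c}{|\zeta|^\beta+|Y|}\le\Re\varphi\le|\varphi|\le\frac{C}{|\zeta|^\beta+|Y|},
\qquad|\psi|\le C|\varphi|^{1/\beta},\qquad|\zeta\psi|\le C .
\end{equation}
Both $g'$ and $h'$ are negative on $[0,\infty)$. So $H=h\circ g^{-1}$ is real-analytic
on $(0,g(0)]$, with $H'>0$ and $H(g(0))=1$. By (a) and Rouch\'e's theorem, $g^{-1}$
and $H$ extend holomorphically to $\{0<|v|<\e_0,\ |\arg v|<\pi\beta+\e_0\}$ for some
$\e_0>0$, and there
\begin{equation}\label{eq:H}
H(v)\sim c_0v^{1/\beta}\qquad(v\to0).
\end{equation}

We shall also use two consequences of the Nevanlinna representation of a holomorphic
map $F:\Hb\to\Hb$.
\begin{itemize}
\item[(N1)] For real $\lambda$, the limit $r=\lim_{\eta\downarrow0}\eta F(\eta-i\lambda)$
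exists in $[0,\infty)$, and $\eta\,\Re F(\eta-i\lambda)\ge r$ for all $\eta>0$.
\item[(N2)] If $F(w)\sim w$ as $w\to+\infty$, then $\Re F(w)\ge\Re w$ on $\Hb$.
\end{itemize}

\begin{prop}\label{prop:unique}
For each $\zeta\in\Hb$, equation \eqref{eq:main} has at most one solution in
$L^\infty([0,1];\oS)$.
\end{prop}

\begin{proof}
Up to a constant factor, the hyperbolic distance $d$ of $\Sc$ has length element
$|dy|/\varrho(y)$, where $\varrho(re^{i\phi})=r\cos(\phi/\beta)$. A function
$r\,k(\phi)$ is concave when $k+k''\le0$, so $\varrho$ is concave and homogeneous
of degree one.

Let $y,y'$ be two solutions. By \eqref{eq:prob} they take values in $\Sc$. Let
$\gamma_v:[0,1]\to\Sc$ be the geodesic from $y_v$ to $y_v'$, run at constant
\emph{Euclidean} speed $l_v$, and put
\[
w_v=\Big(\int_0^1\frac{d\tau}{\varrho(\gamma_v(\tau))}\Big)^{-1},
\qquad\text{so that}\quad d(y_v,y'_v)=\frac{l_v}{w_v}.
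\]
The curve $\gamma_v^{1/\beta}$ is an arc of a circle or line orthogonal to $i\R$. Its
modulus is monotone and its argument has variation at most $2\pi$. Hence $l$ and $w$
are bounded functions.

If $x\in Z$, then $l_x=0$. For $x\notin Z$, the path $(K\gamma(\tau))_x$ joins $Y_x$
to $Y'_x$ in $\Sc$ with speed at most $(Kl)_x$. We use the concavity of $\varrho$, and
then Jensen's inequality for the probability measure $K(x,v)w_v\,dv/(Kw)_x$:
\[
\frac1{\varrho((K\gamma(\tau))_x)}\le\frac1{(K\varrho(\gamma(\tau)))_x}
\le\frac1{(Kw)_x^2}\int_0^1K(x,v)\frac{w_v^2}{\varrho(\gamma_v(\tau))}\,dv .
\]
Integrating over $\tau$ gives $d(Y_x,Y_x')\le(Kl)_x/(Kw)_x$.

The map $Y\mapsto\int\varphi(\zeta+i\lambda,Y)\kappa_x(d\lambda)$ is a bounded
holomorphic self-map of $\Sc$, so it is not an automorphism. By the Schwarz--Pick
lemma it strictly decreases positive distances. Therefore
\[
l_x(Kw)_x\le w_x(Kl)_x,\qquad\text{with strict inequality where }l_x>0 .
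\]
Since $K$ is symmetric and integrable, the two sides have the same finite integral.
So $l=0$ almost everywhere.
\end{proof}

\section{The limiting equation: proof of Theorem \ref{th:conv}}\label{sec:conv}

Fix $\zeta\in\Hb$, and let $\eta=\Re\zeta$ and $\bR=(\zeta+i\bA_N+i\bD_N)^{-1}$. Then
$\|\bR\|\le1/\eta$ and $\Re(1/R_{jj})\ge\eta$. We identify vectors with step functions
on $[0,1]$ and set
\[
y^N_j=\Gamma(1+\beta)R_{jj}^\beta,\qquad
Y^N=c_\alpha W_Ny^N,\qquad\e_j=\max_ks_{jk}.
\]
Thus $Y_j^N=\Gamma(1-\beta)\sum_ks_{jk}R_{kk}^\beta$. If one row and the corresponding
column of the matrix are changed, the new resolvent $\bR'$ differs from $\bR$ by a
matrix of rank at most two and norm at most $2/\eta$. Hence
\begin{equation}\label{eq:rank}
\sum_k|R_{kk}-R'_{kk}|\le4/\eta .
\end{equation}

\begin{lem}\label{lem:row}
Fix $M<\infty$. Uniformly over $N$, $\sigma_N$, $\bD_N$ and the rows $j$ with
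$\sum_ks_{jk}\le M$, we have as $\e_j\to0$,
\[
\E y_j^N-\E\varphi(\zeta+iD_N(j),Y_j^N)\to0,\qquad
\E R_{jj}-\E\psi(\zeta+iD_N(j),Y_j^N)\to0 .
\]
\end{lem}

\begin{proof}
Let $b=(A_N(j,k))_{k\ne j}$, and let $\bR'$ be the resolvent with row and column $j$
removed. It is independent of $b$, and
\[
1/R_{jj}=\zeta+iD_N(j)+iA_N(j,j)+\sum_kb_k^2R'_{kk}+Q(b),\qquad
Q(b)=\sum_{k\ne l}b_kb_lR'_{kl}.
\]
Entries with $s_{jk}=0$ vanish. For the others, $s_{jk}\to0$ forces
$\sigma_N(j,k)/a_N\to0$. By regular variation and Karamata's theorem \cite{BGT}, we
then have the weak convergence of finite measures on $[0,\infty)$,
\begin{equation}\label{eq:rv}
s_{jk}^{-1}(u\wedge1)\,\PP(b_k^2\in du)\to(u\wedge1)\,\beta u^{-1-\beta}du .
\end{equation}

Let $b^\delta$ keep only the coordinates with $\delta\le|b_k|\le1/\delta$. By
\eqref{eq:rv}, $\|b\|_2$ is tight, and $\|b-b^\delta\|_2\to0$ in probability as
$\e_j\to0$ and then $\delta\to0$. The form $Q$ has norm at most $2/\eta$, and by the
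Cauchy--Schwarz inequality in $l$,
\[
\E|Q(b^\delta)|\le C_\delta\,\E\sum_{k,l}s_{jk}s_{jl}|R'_{kl}|
\le C_\delta M\sqrt{M\e_j}/\eta .
\]
So $Q(b)\to0$ in probability, and so does $A_N(j,j)$. Both terms may be dropped,
because $w^{-\beta}$ and $w^{-1}$ are bounded and Lipschitz on $\{\Re w\ge\eta\}$.

Next, \eqref{eq:rv} gives
$\E e^{-\tau b_k^2}=1-s_{jk}(\Gamma(1-\beta)\tau^\beta+o(1))$, uniformly for bounded
$\tau\in\overline\Hb$. So for each $t>0$,
\[
\E\big[e^{-t\sum_kb_k^2R'_{kk}}\,\big|\,\bR'\big]=e^{-t^\beta Y'}+o(1),\qquad
Y'=\Gamma(1-\beta)\sum_{k\ne j}s_{jk}(R'_{kk})^\beta .
\]
By \eqref{eq:rank} and H\"older's inequality,
$|Y'-Y_j^N|\le CM^{1-\beta}(\e_j/\eta)^\beta$. We conclude by integrating against
$\beta t^{\beta-1}e^{-t(\zeta+iD_N(j))}dt$ and against $e^{-t(\zeta+iD_N(j))}dt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:conv}]
Assume \eqref{eq:hyp}. Let $\xi$ be a vector of $N$ independent uniform signs. Then
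\[
\frac1N\sum_j\e_j\le\E\|W_N\xi\|_1\le\|W_N-W\|_\square+\E\|W\xi\|_1\to0 .
\]
Indeed, the last term is at most $\|W\|_\infty N^{-1/2}$ for bounded $W$, and the
general case follows by approximation in $L^1$. Also
$N^{-1}\sum_{j,k}s_{jk}\to\|W\|_1$. So the two differences in Lemma \ref{lem:row},
which are bounded, tend to zero in $L^1([0,1])$.

Along a subsequence, $\E y^N$ converges weak-$*$ to some $y\in L^\infty([0,1];\oS)$.
Let $F$ be Lipschitz and $|f_k|\le1$. Reveal the independent vectors
$(x_{jk})_{k\le j}$ one at a time. By \eqref{eq:rank} and Azuma's inequality, a fixed
deviation of $N^{-1}\sum_kf_kF(R_{kk})$ from its mean has exponentially small
probability. Approximating $w^\beta$ uniformly by Lipschitz functions, we see that
$\int fy^N\to\int fy$ in probability for bounded $f$, hence for all $f\in L^1$.
Take $f=W(x,\cdot)$. Dominated convergence gives $\E\|W(y^N-y)\|_1\to0$, and then
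\eqref{eq:hyp} gives
\[
\E\|Y^N-Y\|_1\to0,\qquad Y=Ky .
\]

The functions $\varphi(\zeta+i\lambda,\cdot)$ and $\psi(\zeta+i\lambda,\cdot)$ are
bounded and Lipschitz on $\oS$, uniformly in $\lambda$, and continuous in $\lambda$.
Approximate $Y$ in $L^1$ by continuous $\oS$-valued functions and use the second part
of \eqref{eq:hyp}. Lemma \ref{lem:row} then shows that $y$ satisfies \eqref{eq:main}
when tested against continuous functions of $x$, and that
$N^{-1}\E\operatorname{tr}\bR$ tends to \eqref{eq:m}. By Proposition \ref{prop:unique}
the whole sequence converges.

It follows that $m$ is the transform of a measure of mass at most one. For real
$\zeta\to\infty$ we have $Y_x\to0$, so $\zeta m(\zeta)\to1$ and the mass is one. The
exponential bound with $F(w)=w$ and the Borel--Cantelli lemma give
$N^{-1}\operatorname{tr}\bR\to m(\zeta)$ almost surely, for a countable dense set of
$\zeta$. This proves the almost sure convergence.

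Finally, every pair $(W,\kappa)$ arises from a model satisfying \eqref{eq:hyp}. Take
Pareto entries, so that any $s_{jk}\in[0,1]$ can be realized. Let $W_N$ be the average
of $W$ over each cell, truncated at $N$. Let the $D_N(j)$ be independent, with law the
average of $\kappa_x$ over the $j$-th cell.
\end{proof}

\begin{rmk}\label{rmk:reg}
Three consequences will be used below.

{\rm(i)} For every $x$, the function $Y_x(\zeta)=\lim_N(K\,\E y^N(\zeta))_x$ is
holomorphic on $\Hb$, by Vitali's theorem. We use \eqref{eq:main} to define
$y_x(\zeta)$ for every $x$, and it too is holomorphic.

{\rm(ii)} When $\kappa_x=\delta_0$, uniqueness gives
$y(\bar\zeta)=\overline{y(\zeta)}$. So $\mu^W$ is symmetric, and $y>0$ for real $\zeta$.

{\rm(iii)} If $W_k\to W$ in $L^1$, then $\mu^{W_k}\to\mu^W$. Indeed, if the solutions
$y^k$ tend weak-$*$ to $y$ along a subsequence, then $W_ky^k\to Wy$ in $L^1$, so $y$
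is the solution for $W$.
\end{rmk}

\section{Proof of Theorem \ref{th:atom}}\label{sec:atom}

The function $\zeta\mapsto\psi(\zeta+i\lambda,Y_x(\zeta))$ maps $\Hb$ to $\Hb$ and is
asymptotic to $1/\zeta$ at $+\infty$. So it is the transform of a probability measure
$\mu_{x,\lambda}$, and $\mu^{W,\kappa}=\iint\mu_{x,\lambda}\,\kappa_x(d\lambda)dx$. By
\eqref{eq:size} this transform is bounded by $C/|\zeta+i\lambda|$. Hence
$\mu_{x,\lambda}$ is absolutely continuous off $\{\lambda\}$. The limit
\[
U_x(\lambda)=\lim_{\eta\downarrow0}\eta^{-\beta}Y_x(\eta-i\lambda)\in[0,\infty]
\]
is zero for $x\in Z$, and otherwise exists by (N1) applied to $Y_x^{-1/\beta}$. Set
$g(\infty)=h(\infty)=0$. By \eqref{eq:scale},
$\mu_{x,\lambda}(\{\lambda\})=h(U_x(\lambda))$. Therefore
\begin{equation}\label{eq:dec}
\mu^{W,\kappa}-\iint h(U_x(\lambda))\,\delta_\lambda\,\kappa_x(d\lambda)\,dx
\quad\text{is absolutely continuous.}
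\end{equation}

Fix $\lambda$. Write $k_x=\kappa_x(\{\lambda\})$ and $U_x=U_x(\lambda)$, and evaluate
$y,Y$ at $\eta-i\lambda$ with $\eta\downarrow0$. By \eqref{eq:scale}, \eqref{eq:size}
and dominated convergence, for every $x$,
\[
\eta^\beta y_x\to a_x:=k_xg(U_x),\qquad\eta^\beta Y_x\to(Ka)_x .
\]
Put $b_x=1/(Ka)_x\in(0,\infty]$. If $(Ka)_x>0$, then $Y_x\to\infty$, so $y_xY_x\to1$
by Lemma \ref{lem:gh}(a). Thus $\eta^{-\beta}y_x\to b_x$, and (N1) applied to
$y_x^{-1/\beta}$ shows that $\eta^{-\beta}|y_x|\le b_x$. If $(Ka)_x=0$, the lower bound
in \eqref{eq:size} gives $\eta^{-\beta}\Re y_x\to\infty=b_x$. We now integrate against
$K$, using dominated convergence when $(Kb)_x<\infty$ and Fatou's lemma for the real
parts otherwise. This yields
\begin{equation}\label{eq:UKb}
U_x=(Kb)_x\qquad\text{for every }x .
\end{equation}

If $\lambda$ is not an atom of $\int_0^1\kappa_xdx$, then $a=0$ a.e. So
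$b\equiv\infty$, and $U_x=\infty$ for all $x\notin Z$. The contribution of
$x\notin Z$ to the double integral in \eqref{eq:dec} is therefore carried by a
countable set. The contribution of $Z$ is $\int_Z\kappa_xdx$. This proves the claim on
the singular continuous part.

For general $\lambda$ let $I_0=\{a>0\}$, so that $\Nc(I_0)=\{Ka>0\}$. Outside $I_0$ we
have $k_xh(U_x)=0$. By \eqref{eq:dec}, the identity $h=1-Ug$, \eqref{eq:UKb} and
Tonelli's theorem (with $0\cdot\infty=0$),
\[
\mu^{W,\kappa}(\{\lambda\})=\int_{I_0}k-\int a\,Kb=\int_{I_0}k-\int b\,Ka
=\int_{I_0}k-|\Nc(I_0)| .
\]

It remains to show that no set $I$ gives more. With $J=[0,1]\setminus\Nc(I)$, we have
$W=0$ a.e.\ on $I\times J$. Choose index sets $I_N,J_N$ whose unions of cells tend to
$I,J$ in measure. In the model at the end of the proof of Theorem \ref{th:conv}, set
the entries of $\bA_N$ in $I_N\times J_N$ and $J_N\times I_N$ to zero. Then
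\eqref{eq:hyp} still holds. Almost surely $N\int_Ik+o(N)$ indices $j\in I_N$ have
$D_N(j)=\lambda$. The corresponding rows of $\bA_N+\bD_N-\lambda$ are supported on
$N|\Nc(I)|+o(N)$ columns. Hence
$\mun_{\bA_N+\bD_N}(\{\lambda\})\ge\int_Ik-|\Nc(I)|-o(1)$. As $\{\lambda\}$ is closed,
this bound passes to the weak limit. \qed

\section{Bounded densities: proof of Theorem \ref{th:bounded}}\label{sec:bounded}

Here $\kappa_x=\delta_0$. Call $f>0$ a \emph{scaling} if $f\,Kf=1$ a.e.\ and
$\int f^{1/\beta}<\infty$. Note that $c_0\Lambda(K)=\pi r_\alpha\Lambda(W)$.

\subsection{The value at the origin}
For $\zeta=\eta>0$ we have $y>0$, and by \eqref{eq:scale},
\[
h_x:=1-y_x(Ky)_x=H(\eta^\beta y_x),\qquad\eta\,m(\eta)=\int_0^1h_x\,dx .
\]
By \eqref{eq:H}, the ratio $H(v)/v^{1/\beta}$ is bounded above and below on
$(0,g(0)]$. We must show that $m(\eta)\to c_0\Lambda(K)$.

Let $f$ be a scaling. Put $d=\log(y/f)$ and
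$\tau=\operatorname{sign}(d)(1-e^{-|d|/\beta})$. Both $y_xy_v-f_xf_v$ and
$\tau_x+\tau_v$ have the sign of $d_x+d_v$, so
\[
0\le\iint K(x,v)(y_xy_v-f_xf_v)(\tau_x+\tau_v)\,dx\,dv=-2\int h_x\tau_x\,dx .
\]
Since $\tau\ge1-(f/y)^{1/\beta}$, it follows that
\[
m(\eta)\le\frac1\eta\int h_x\Big(\frac{f_x}{y_x}\Big)^{1/\beta}dx
=\int f_x^{1/\beta}\,\frac{H(\eta^\beta y_x)}{(\eta^\beta y_x)^{1/\beta}}\,dx .
\]
In particular $m(\eta)$ is bounded, so $\eta^\beta y\to0$ in measure. Dominated
convergence gives $\limsup m(\eta)\le c_0\int f^{1/\beta}$.

Conversely, suppose that $m(\eta_n)\to M<\infty$ for some $\eta_n\downarrow0$. The
corresponding solutions $y^n$ are bounded in $L^{1/\beta}$. Pass to a subsequence
along which, for every integer $k$, the functions $y^{n,k}=y^n\mathbf1_{y^n\le k}$
have a weak-$*$ limit $f^k$. The $f^k$ increase to a limit $f$. By \eqref{eq:H} and
weak lower semicontinuity, $c_0\int(f^k)^{1/\beta}\le M$, and so
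$c_0\int f^{1/\beta}\le M$.

Since $Ky^{n,k}\to Kf^k$ in $L^1$, we have $y^{n,k}Ky^{n,k}\to f^kKf^k$ weakly in
$L^1$. The kernel $y^n_xK(x,v)y^n_v$ has marginals at most one, and its total mass
$1-\eta_nm(\eta_n)$ tends to one. Therefore
\[
f^kKf^k\le1,\qquad
\int f^kKf^k\ge1-2\sup_n|\{y^n>k\}|=1-O(k^{-1/\beta}).
\]
Letting $k\to\infty$ shows that $f$ is a scaling. Hence $M\ge c_0\Lambda(K)$, which
proves \eqref{eq:rho0}.

The necessity of $\Lambda(W)<\infty$ and the lower bound in \eqref{eq:sup} follow at
once. Also, $\mu^W$ has no atom when $\Lambda(W)<\infty$, so it is then absolutely
continuous by Theorem \ref{th:atom}.

\subsection{The upper bound}
Let $f$ be a scaling, and let $P(x,v)=f_xK(x,v)f_v$. This kernel is symmetric and
$P1=1$. We prove that $\rho^W\le C\int f^{1/\beta}$ a.e.

We may assume that $f$ is bounded below. Indeed, $f^k=f\vee\frac1k$ is a scaling for
the kernel $P(x,v)/(f^k_xf^k_v)$. These kernels increase to $K$, and the bound passes
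to the limit by Remark \ref{rmk:reg}(iii).

\smallskip\noindent\emph{Step 1: the equation on the real line.}
By symmetry it suffices to consider $t>0$ such that
$\Re m(\eta-it)\to\pi\rho^W(t)$, which is the case for a.e.\ $t$. By \eqref{eq:size},
$|y(\eta-it)|\le Ct^{-\beta}$. Take a weak-$*$ limit along some $\eta\downarrow0$. Then
$Y$ converges pointwise, so the limit satisfies $y=\varphi(-it,Ky)$. Set
\[
u=y/f,\qquad V=Pu,\qquad\zeta_x=-itf_x^{1/\beta},\qquad U_x=\zeta_x^{-\beta}V_x .
\]
The function $u$ is bounded, and by \eqref{eq:scale} and \eqref{eq:size},
\begin{equation}\label{eq:u}
u_x=\varphi(\zeta_x,V_x),\qquad u_xV_x=1-h(U_x),\qquad
|h(U_x)|\le C\min\{1,|\zeta_x||u_x|^{1/\beta}\}.
\end{equation}

Write $\omega=\pi\beta/2$. We have $0\le\arg U_x\le\pi\beta$ and
$\arg u_x=\omega+\arg g(U_x)$. Lemma \ref{lem:gh}(b) gives $u\neq0$ and
$\arg u>-\omega$. Hence $V\neq0$ and $\arg V>-\omega$, that is, $\arg U>0$. This in
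turn gives $\arg u<\omega$. So $u$ and $V$ take values in $\Sc$. Put
\[
j_x=\Im(u_xV_x)=-\Im h(U_x)\ge0,\qquad\text{so that}\quad\int j=\pi t\rho^W(t).
\]
Our goal is thus the inequality $\int j\le C\int|\zeta_x|\,dx$.

\smallskip\noindent\emph{Step 2: an energy bound.}
On $\Sc$ consider the functions
\[
n(q)=\max(1,|q|^2),\qquad b(q)=(\Re q^{1/\beta})^\beta .
\]
The first is convex. The second is concave, since $b(re^{i\phi})=r\,k(\phi)$ with
$k(\phi)=\cos^\beta(\phi/\beta)$ and
\begin{equation}\label{eq:curv}
k+k''=-\frac{1-\beta}\beta\cos^{\beta-2}(\phi/\beta).
\end{equation}
Moreover $b(1/u_x)\ge b(V_x)$, by (N2) applied to
$w\mapsto\varphi(\zeta_x,w^\beta)^{-1/\beta}$. Consequently, the following three
functions of $x$ are non-negative:
\begin{gather*}
\Ec_1=b(u)\,[P(n(u))-n(V)],\qquad\Ec_2=n(u)\,[b(V)-P(b(u))],\\
\Ec_3=n(u)\,[b(1/u)-b(V)].
\end{gather*}
Since $n(u)b(1/u)=b(u)n(1/u)$, their sum $\Ec$ satisfies
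\[
\Ec=\big[b(u)P(n(u))-n(u)P(b(u))\big]+b(u)\,[n(1/u)-n(V)] .
\]
The first bracket integrates to zero, as $P$ is symmetric. The last term is
non-positive where $|u|\ge1$. Where $|u|<1$ it is at most
$|u|^{-1}(1-|uV|^2)_+\le2|h(U)|/|u|$. By \eqref{eq:u} this is at most $C|\zeta_x|$,
because $\beta<1$. Hence
\begin{equation}\label{eq:energy}
\int\Ec\le C\int|\zeta_x|\,dx .
\end{equation}

\smallskip\noindent\emph{Step 3: a flux identity.}
Let $\chi(r)=\min\{(r-1)_+,1\}$ and
\[
T_x=\int_0^1P(x,v)\,\Im(u_xu_v)\,[\chi(|u_v|)-\chi(|V_x|)]\,dv .
\]
By the symmetry of $P$ we have $\int T=\int j\,[\chi(|u|)-\chi(|V|)]$. As
$|uV|\le C$, the last bracket equals one wherever $|u|$ exceeds a constant depending
only on $\alpha$. Elsewhere $j_x\le C|\zeta_x|$ by \eqref{eq:u}. So
$\int j\le\int T+C\int|\zeta_x|\,dx$. In view of \eqref{eq:energy}, it remains to prove
the pointwise bound
\begin{equation}\label{eq:T}
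|T|\le\tfrac12\,j+C\,\Ec .
\end{equation}

\smallskip\noindent\emph{Step 4: proof of \eqref{eq:T}.}
Fix $x$ and drop it from the notation. Let $\langle\cdot\rangle$ denote the average
over $v$ under $P(x,v)dv$, and consider the following functions of $v$:
\[
r=|u_v|,\qquad d=|\arg u_v-\arg V|,\qquad\Delta=|\chi(r)-\chi(|V|)|\le1 .
\]
Define also the numbers
\[
\delta=\omega-|\arg u|,\qquad\delta'=\omega-|\arg V|,\qquad\e=\arg u+\arg V .
\]
Then $j=|uV|\sin\e$, $0\le\e\le\pi\beta$ and $\delta'\le\delta+\e$. Since
$\langle r\rangle\le|V|/\cos\omega$, there is $C_1=C_1(\alpha)$ with
\begin{equation}\label{eq:C1}
2|u|\,\e\,\langle r\rangle\le C_1j .
\end{equation}

We first bound $\Ec_1$ and $\Ec_2$ from below. On $[0,\infty)$, the function
$\max(1,r^2)$ exceeds a supporting line at $|V|$ by at least
$(r\vee1-|V|\vee1)^2$, which is at least $r\Delta^2/4$. That line is non-decreasing,
and $\langle r\rangle\ge|V|$. Also $b(u)\ge c|u|\delta$. This gives the first bound in
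\begin{equation}\label{eq:E12}
\Ec_1\ge c|u|\,\delta\,\langle r\Delta^2\rangle,\qquad
\Ec_2\ge c|u|\Big\langle\frac{rd^2}{\delta'+d}\Big\rangle .
\end{equation}
For the second, by \eqref{eq:curv} the tangent plane of $b$ at $V$ exceeds $b$ at
$u_v=re^{i\phi}$ by
\[
r\,\frac{1-\beta}\beta\int_{\arg V}^{\phi}\sin(\phi-s)\cos^{\beta-2}(s/\beta)\,ds
\ge\frac{c\,rd^2}{\delta'+d}.
\]
Here we used $\cos(s/\beta)\le(\delta'+d)/\beta$ and $2-\beta\ge1$. Now average over
$v$, and note that $n(u)\ge|u|$.

Considering the cases $d\ge\delta'$ and $d<\delta'$, we see that
$d\Delta\le2d^2/(\delta'+d)+\delta'\Delta^2$. Together with
$|\Im(uu_v)|\le|u|\,r\,(d+\e)$, the bound $\delta'\le\delta+\e$ and \eqref{eq:E12},
this yields
\[
|T|\le C(\Ec_1+\Ec_2)+B,\qquad B=2|u|\,\e\,\langle r\Delta\rangle .
\]

Let $M\ge1$ be a constant, fixed below in terms of $\alpha$. If $\e\le M\delta$, we use
$\Delta\le\frac1{2C_1}+\frac{C_1}2\Delta^2$. Then \eqref{eq:C1} and \eqref{eq:E12}
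give $B\le\frac12j+CM\Ec_1$.

Suppose instead that $\e>M\delta$. Then $\arg u>0$, since otherwise $\e\le\delta$. So
$\delta=|\arg g(U)|$, and Lemma \ref{lem:gh}(b) gives $j\le C\delta$. As
$\delta'\le2\e$,
\[
|u|\,b(V)\le C|uV|\e^\beta\le Cj\e^{\beta-1}\le CM^{\beta-1}\delta^\beta,
\qquad\text{while}\quad|u|\,b(1/u)\ge c\,\delta^\beta .
\]
Fix $M$ so large that these bounds force $b(V)\le\frac12b(1/u)$. Then
$\Ec_3\ge\frac12|u|\,b(1/u)\ge c\,\delta^\beta\ge cj$. By \eqref{eq:C1},
$B\le C_1j\le C\Ec_3$. This proves \eqref{eq:T}, and with it the theorem. \qed

\section{Proof of Theorem \ref{th:origin} and Corollary \ref{cor:wishart}}
\label{sec:origin}

As in \cite{KR}, we rescale the unknowns by powers of the spectral parameter and show
that the rescaled system is non-degenerate. We select the powers by a lexicographic
rule, borrowed from the nucleolus of cooperative game theory. Lemma \ref{lem:lex} is
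the analogue of Kohlberg's criterion \cite{Koh}.

The solution of \eqref{eq:main} is constant on each block. A block with $W_{rs}=0$ for
all $s$ contributes only to the atom and does not affect $\theta$. We discard such
blocks. Put
\[
U_r=\zeta^{-\beta}Y_r,\qquad v_r=g(U_r),\qquad h_r=h(U_r),\qquad
a_{rs}=\Delta_r\Delta_sK_{rs}.
\]
The equation reads $\Delta_rU_r=\zeta^{-\alpha}\sum_sa_{rs}v_s$. After multiplication
by $v_r$, it is equivalent for $\zeta>0$ to
\begin{equation}\label{eq:block}
\Delta_r-\Delta_rH(v_r)-\zeta^{-\alpha}\sum_sa_{rs}v_rv_s=0,\qquad1\le r\le q .
\end{equation}
By Proposition \ref{prop:unique}, this system has only one solution in $(0,g(0)]^q$.

\subsection{The choice of exponents}
For $p\in\Cc$ arrange the numbers $\ell(p)$, $\ell\in\Lc$, in increasing order. Let
$p^*$ maximize this vector lexicographically over the compact set $\Cc$. Let
$0=\theta_0<\theta_1<\dots<\theta_k$ be the values of the $\ell(p^*)$, and let $\Lc_j$
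consist of the $\ell$ with $\ell(p^*)=\theta_j$. By convexity, some point of $\Cc$
makes all the functions in the minimum \eqref{eq:theta} positive. Hence $\Lc_0$
consists exactly of the $\ell$ that vanish on $\Cc$, and $\theta_1=\theta$.

Write $\ell'$ for the linear part of $\ell$. Set $\Vb_{-1}=\R^q$ and
\[
\Vb_j=\{u\in\Vb_{j-1}:\ell'(u)=0\text{ for all }\ell\in\Lc_j\}.
\]
Then $\Vb_k=\{0\}$. Choose $\Ub_j$ with $\Vb_{j-1}=\Ub_j\oplus\Vb_j$, so that
$\R^q=\Ub_0\oplus\dots\oplus\Ub_k$.

\begin{lem}\label{lem:lex}
We have $\sum_r\Delta_ru_r=0$ on $\Vb_0$. Further, let $u\in\Vb_{j-1}$ satisfy
$\ell'(u)\ge0$ for all $\ell\in\Lc_j$, and $\sum_r\Delta_ru_r\le0$. Then $u\in\Vb_j$.
\end{lem}

\begin{proof}
If $u\in\Vb_0$, then $p^*\pm\e u$ are covers for small $\e>0$. The first claim follows
by minimality. In the second claim, $p^*+\e u$ is a cover whose weight is no larger
than that of $p^*$, so it lies in $\Cc$. Passing from $p^*$ to this point leaves the
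values below $\theta_j$ unchanged. It decreases none of those equal to $\theta_j$, and
keeps the others above $\theta_j$. If some $\ell\in\Lc_j$ had $\ell'(u)>0$, the new
vector would be lexicographically larger.
\end{proof}

\subsection{The rescaled system and the power law}
Substitute $v_r=\zeta^{\alpha p_r^*}e^{-\xi_r}$ in \eqref{eq:block}. Then
\[
F_{rs}:=\zeta^{-\alpha}a_{rs}v_rv_s
=\zeta^{\alpha(p_r^*+p_s^*-1)}a_{rs}e^{-\xi_r-\xi_s}.
\]
If $p^*_r>0$, then by \eqref{eq:H},
\[
H(v_r)=\zeta^{2p^*_r}\big(c_0e^{-\xi_r/\beta}+o(1)\big).
\]
Because $p_r^*\le1$, this holds as $\zeta\to0$ in a sector $|\arg\zeta|<\pi/2+\e_1$
with $\e_1>0$, uniformly for $\xi$ in a small complex neighborhood of any real point.
Define
\[
E_0(\xi)=\sum_r\Delta_r\xi_r+\sum_{r:\,p_r^*=0}\Delta_r\int_{\xi_r}^\infty H(e^{-s})ds
+\frac12\sum_{r,s:\,p^*_r+p^*_s=1}a_{rs}e^{-\xi_r-\xi_s}
\]
on the closed convex set where $e^{-\xi_r}\le g(0)$ for all $r$ with $p^*_r=0$. For
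$j\ge1$, define on $\R^q$
\[
E_j(\xi)=\beta c_0\sum_{r:\,2p^*_r=\theta_j}\Delta_re^{-\xi_r/\beta}
+\frac12\sum_{r,s:\,\alpha(p^*_r+p^*_s-1)=\theta_j}a_{rs}e^{-\xi_r-\xi_s}.
\]
Viewed as an equation between linear forms, \eqref{eq:block} becomes
\begin{equation}\label{eq:graded}
dE_0(\xi)+\sum_{j\ge1}\zeta^{\theta_j}\big(dE_j(\xi)+o(1)\big)=0 .
\end{equation}
The $j$-th term, including its error, is a linear combination of the $\ell'$ with
$\ell\in\Lc_j$. For $j=0$ this uses the first claim of Lemma \ref{lem:lex}. So the
terms of index less than $j$ vanish identically on $\Ub_j$. Restrict
\eqref{eq:graded} to each $\Ub_j$ and divide by $\zeta^{\theta_j}$. We obtain an
equivalent holomorphic system, which converges as $\zeta\to0$ to
\begin{equation}\label{eq:limit}
dE_j(\xi)\big|_{\Ub_j}=0,\qquad0\le j\le k .
\end{equation}

\begin{lem}\label{lem:nondeg}
The system \eqref{eq:limit} has a real solution $\xi^*$, interior to the domain of
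$E_0$, at which its Jacobian is invertible.
\end{lem}

\begin{proof}
The function $E_j$ is invariant under translations by $\Vb_j$. So it depends only on
the components of $\xi$ in $\Ub_0,\dots,\Ub_j$. Its Hessian is a combination with
positive coefficients of the $(\ell')^2$, $\ell\in\Lc_j$; for $j=0$ recall that
$H'>0$. It is therefore positive definite on $\Ub_j$. The Jacobian of \eqref{eq:limit}
is thus block triangular with invertible diagonal blocks.

We find the components of $\xi^*$ successively, by minimizing $E_j$ along $\Ub_j$.
Suppose that a ray with direction $u\in\Ub_j$ stays in the domain of $E_j$, and that
$E_j$ is bounded above on it. Then $\ell'(u)\ge0$ on $\Lc_j$ and
$\sum_r\Delta_ru_r\le0$, so $u=0$ by Lemma \ref{lem:lex}. The convex sublevel sets are
therefore compact, and the minimum is attained.

By invariance under $\Vb_0$, the minimizer of $E_0$ so found is a global one. It
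remains to check that it is interior. If $p^*_r=0$, then every $s$ with $a_{rs}>0$
has $p_s^*=1$, and such an $s$ exists. At a point with $e^{-\xi_r}=g(0)$ we thus have
$\partial_rE_0=-\sum_sa_{rs}e^{-\xi_r-\xi_s}<0$. Increasing $\xi_r$ then lowers $E_0$,
so such a point is not a minimizer.
\end{proof}

By Lemma \ref{lem:nondeg}, Cauchy's estimates and the inverse function theorem,
\eqref{eq:graded} has a unique solution $\xi(\zeta)$ in a fixed small ball around
$\xi^*$, for all small $\zeta$ with $|\arg\zeta|<\pi/2+\e_1$. This solution is
holomorphic and tends to $\xi^*$. For $\zeta>0$ it is real, by conjugation, so it
gives the true solution of \eqref{eq:block}. Since $\zeta m(\zeta)$ differs from
$\sum_r\Delta_rh_r$ by a real constant, $m$ extends analytically to these $\zeta$. In
particular, for small $t>0$ the density is real-analytic and
\begin{equation}\label{eq:dens}
\pi t\rho^W(t)=-\Im\sum_r\Delta_rh_r\qquad\text{at }\zeta=-it .
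\end{equation}

Multiply the $r$-th equation of \eqref{eq:block} by $1-2p^*_r$ and sum over $r$. This
gives the exact identity
\begin{equation}\label{eq:exact}
\sum_r\Delta_rh_r=\sum_r\Delta_r(1-2p_r^*)+2\sum_rp^*_r\Delta_rh_r
+\sum_{r,s}(p^*_r+p^*_s-1)F_{rs}.
\end{equation}
The terms coming from $\Lc_0$ have coefficient zero in the last two sums. Each term
coming from $\Lc_j$, $j\ge1$, is asymptotic to a positive multiple of
$\zeta^{\theta_j}$. So \eqref{eq:exact} is a real constant plus
$(A+o(1))\zeta^\theta$ with $A>0$. By \eqref{eq:dens},
\[
\pi\rho^W(t)=\big(A\sin(\pi\theta/2)+o(1)\big)\,t^{\theta-1}.
\]
As $\rho^W$ is even, this proves the theorem when $\theta<2$.

\subsection{The Lifshitz tail}
Let $\theta=2$. A coordinate $p^*_r\in(0,1)$ would give $\theta\le2p_r^*<2$, so
$p^*\in\{0,1\}^q$. Put $Q=\{r:p^*_r=1\}$. A pair $r,s\in Q$ with $a_{rs}>0$ would give
$\theta\le\alpha$. Hence $a_{rs}>0$ only when exactly one of $r,s$ lies in $Q$. It
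follows that $\Vb_0=\{0\}$, so the Hessian of $E_0$ at $\xi^*$ is invertible.

The system \eqref{eq:block} now reads
$\partial_rE_0(\xi)=\Delta_rh_r\mathbf1_{r\in Q}$. So $\xi$ is a holomorphic function
of $\underline h=(h_r)_{r\in Q}$ near $\underline h=0$, which does not involve $\zeta$
and is real for real $\underline h$. Consequently, for $r\in Q$,
\[
h_r=h\big(\zeta^{-\alpha}X_r(\underline h)\big),\qquad
X_r(\underline h):=\sum_{s\notin Q}K_{rs}\Delta_se^{-\xi_s},
\]
where $X_r$ is holomorphic near zero and positive on real arguments.

Take $\zeta=-it$, so that $\zeta^{-\alpha}=e^{i\pi\beta}t^{-\alpha}$. By
Lemma \ref{lem:gh}(a), the function $X\mapsto h(e^{i\pi\beta}t^{-\alpha}X)$ is $O(t^2)$
on a fixed complex neighborhood of $X_r(0)$. By Cauchy's estimate, so is its
derivative on a smaller one. Replacing $\underline h$ by $\Re\underline h$ inside
$X_r$ and applying Lemma \ref{lem:gh}(c), we get
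\[
-\Im h_r=\pi x_rf_\beta(x_r)+O(t^2\|\Im\underline h\|),\qquad
x_r=t^2X_r(\Re\underline h)^{-1/\beta}.
\]
For small $t$ this gives $\|\Im\underline h\|=O(\sum_{r\in Q}x_rf_\beta(x_r))$. Then
\eqref{eq:dens} and \eqref{eq:exact} yield
\[
t\rho^W(t)=(2+O(t^2))\sum_{r\in Q}\Delta_rx_rf_\beta(x_r).
\]
Let $X_*=\min_{r\in Q}X_r(0)$. Since $\underline h\to0$, \eqref{eq:left} shows that
\begin{equation}\label{eq:lif}
\log\rho^W(t)\sim-\frac{1-\beta}\beta\,(\beta X_*)^{1/(1-\beta)}\,
t^{-2\beta/(1-\beta)} .
\end{equation}
This completes the proof of Theorem \ref{th:origin}. \qed

\begin{proof}[Proof of Corollary \ref{cor:wishart}]
Take $q=2$, $\Delta_1=1/(1+\gamma)$, $\Delta_2=\gamma/(1+\gamma)$, $W_{12}=1$ and
$W_{11}=W_{22}=0$. The non-zero eigenvalues of the corresponding block matrix are, up
to sign, the singular values of $a_{N+M}^{-1}\bX$. So $\rho_\alpha^\gamma(t)$ is a
constant multiple of $t^{-1/2}\rho^W(\sqrt t\,)$, as in \cite[Section 5.1]{BDG}.

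Here $\Cc=\{(0,1)\}$, so $\theta=2$ and $Q=\{2\}$. By \eqref{eq:block},
$1-h_1=\gamma(1-h_2)$, and $h_2\to0$. Hence $U_1\to u_\gamma$ and
$v_1\to g(u_\gamma)=\gamma/u_\gamma$. Therefore
$X_*=c_\alpha\gamma/((1+\gamma)u_\gamma)$. Substituting this in \eqref{eq:lif} gives
the stated limit.
\end{proof}

\end{document}
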